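\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}

\begin{document}

\title{Rigidity of signs, sutured TQFT and non-commutative QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Mathews proved that the sutured TQFT of discs over $\Z$ is a Fock space of two non-commuting particles, compatibly with multiplication, creation and annihilation, stacking, rotation and suture elements. We give a short, self-contained proof. It rests on one fact: linear maps which agree up to sign on each chord diagram agree up to a single sign on each Euler class. This fact follows from the bypass relation and the pigeonhole principle, and it resolves the signs of all the operators in the theorem.
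\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chord diagrams and words}

Join $2n+2$ points on the boundary of a disc in pairs, by disjoint arcs. The result is a \emph{chord diagram}. In a \emph{sutured TQFT}, each such diagram determines an element of an abelian group $V_n$, but only up to sign. Operations on diagrams, such as inserting a chord, closing off two endpoints or rotating the disc, give linear maps between these groups. The motivating example, due to Honda--Kazez--Mati\'c \cite{HKM}, is the sutured Floer homology of solid tori with its contact elements.

Mathews axiomatised this situation in \cite{M11}, and showed that the resulting structure can be written entirely in terms of words in two letters. Let $\F$ be the ring of integer polynomials in non-commuting variables $x,y$. For words $u,v$, let $\ip uv$ be $1$ if $v$ can be reached from $u$ by moving $x$'s to the right, and $0$ otherwise. His main theorem is roughly as follows; the full statement is theorem \ref{thm:main}.

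\begin{thm}[Mathews]
In every sutured TQFT, $\bigoplus_n V_n \cong \F$ as graded rings. The form $\ip\cdot\cdot$ records whether two diagrams can be stacked to give a single curve, and the operations on diagrams become explicit operations on words.
\end{thm}

\subsection{Rigidity resolves signs}

The trouble lies in the signs. The axioms say what a gluing map does to each diagram up to sign, and nothing about how gluing maps compose. So an isotopy of pictures gives only an identity $f(c)=\pm g(c)$, in which the sign could depend on the diagram.

We show at the outset that, within one Euler class, it does not (theorem \ref{thm:rigid}). Here is the idea. By induction, the sign is constant on the diagrams having an outermost chord in any one given position. Two adjacent positions already span everything, by the bypass relation. So we are done unless the signs alternate around the circle. But then all positive outermost regions carry one sign, all negative ones carry the other, and counting regions shows that one of these two kinds is present in every diagram of the Euler class.

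After this, every isotopy is a linear identity, and each part of the theorem comes from an isotopy or a single bypass.

\subsection{Earlier work}

The proof in \cite{M11} builds on the mod $2$ theory of \cite{M10}. It uses the stacking criterion for basis diagrams, the description of the bypasses between them, and the classification of chord diagrams by comparable pairs of words \cite[proposition 1.28, lemmas 5.7--8, theorem 1.20]{M10}. The last of these is proved by constructing systems of bypasses. Signs are then fixed by separate inductions for the bilinear form, creation and annihilation, multiplication, and rotation. We need none of these results or inductions.

The closest precedent for our rigidity theorem is in \cite[section 3.13]{M11}, where its case of linear functionals is in effect deduced from the isomorphism and the classification just mentioned. What is new here is a direct proof, for maps to any abelian group, and the reversal of the logic which this allows.

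Several elementary steps are taken from earlier work, and we prove them again in full. The unavoidable sign ambiguity is due to \cite{HKM}. The basis diagrams and the proof that they give a basis are from \cite{M10}; see also \cite{M12}. From \cite{M11} we take the passage from nondegeneracy to the bypass relation, the normalisation against a maximal word, and the chord-sliding argument of section \ref{sec:elements}. The idea of computing the form from adjunctions appears, mod $2$, in \cite[section 2.5]{M11}.

There are other approaches to these objects. Fink \cite{Fink} builds a sutured TQFT from exterior algebras and identifies it with the Floer-theoretic one over $\Z_2$. Honda--Tian \cite{HT} study contact categories of discs, in which rotation gives a Serre functor. We use neither construction.

\subsection{Plan of this paper}

Section \ref{sec:fock} defines the algebra. Section \ref{sec:tqft} states the axioms, proves rigidity, and constructs a basis. Section \ref{sec:iso} states and proves the main theorem. We assume only the axioms, with the nondegeneracy axiom replaced by a consequence of it; as section \ref{sec:nondeg} explains, its original wording needs a small correction.

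\section{The non-commutative Fock space}
\label{sec:fock}

All definitions in this section are those of \cite{M11}.

\subsection{Words and operators}

A word with $n_x=p$ letters $x$ and $n_y=q$ letters $y$ has \emph{type} $(p,q)$. These words form a basis of a summand $\F_{p,q}$ of $\F$, also written $\F_n^e$ with $n=p+q$ and $e=q-p$. For $s\in\{x,y\}$ and $0\le i\le n_s+1$ there are \emph{creation} and \emph{annihilation} operators $a^*_{s,i}$ and $a_{s,i}$ on $\F_{p,q}$.
\begin{itemize}
\item \emph{Internal}, $1\le i\le n_s$: $a^*_{s,i}$ doubles the $i$'th $s$ of a word, and $a_{s,i}$ deletes it.
\item \emph{Initial}, $i=0$: creation is $w\mapsto sw$. Annihilation is $sw\mapsto w$, and kills all other words.
\item \emph{Final}, $i=n_s+1$: creation is $w\mapsto ws$. Annihilation is $ws\mapsto w$, and kills all other words.
\end{itemize}
Whenever the indices are in range, put
\[
T_{s,i}=a_{s,i}-a_{s,i+1},\qquad T^*_{s,i}=a^*_{s,i}-a^*_{s,i+1},\qquad U_{s,i}=T^*_{s,i}\,a_{s,i+1}.
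\]

\subsection{Bilinear form and duality}

Write $u\le v$ if the words $u,v$ have the same type and, for each $i$, the $i$'th $x$ has at most as many $y$'s before it in $u$ as in $v$. Let $\ip uv$ be $1$ if $u\le v$ and $0$ otherwise, and extend bilinearly. Setting $b_x=a_{x,1}$ and $b_y=a_{y,0}$, we have
\begin{equation}
\label{eq:wordrec}
\ip{su}{v}=\ip{u}{b_s v}.
\end{equation}
Indeed, the first $x$ of $xu$ has no $y$ before it, so it imposes no condition on the first $x$ of $v$, and both may be deleted. And $yu\le v$ forces $v$ to begin with $y$, which may then be cancelled.

In lexicographic order the matrix of the form on $\F_{p,q}$ is unitriangular. Hence there is a unique \emph{duality} operator $H$ on $\F_{p,q}$ with $\ip\alpha\beta=\ip{\beta}{H\alpha}$. For instance, $H(xy)=yx$ and $H(yx)=yx-xy$.

\subsection{Three orbits}

Let $\C^1,\C^2,\C^3\subset\F$ be the sets of elements obtainable from $1$ by repeatedly applying, respectively:
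\begin{enumerate}
\item all creations, all annihilations, and the $T^*_{s,i}$;
\item initial creations, initial annihilations, and $H$;
\item final creations, final annihilations, and $H$.
\end{enumerate}
The main theorem includes the assertion that these sets coincide. Their common value is the \emph{distinguished subset} $\C$.

\section{Sutured TQFT}
\label{sec:tqft}

\subsection{Sutured discs}
\label{sec:discs}

Mark $2n+2$ points on the boundary of a disc, numbered clockwise modulo $2n+2$ from a \emph{base point} $0$. Boundary arcs $(2i,2i+1)$ are positive and the others are negative. A set of \emph{sutures} $\Gamma$ is a properly embedded $1$-manifold with these endpoints, taken up to isotopy rel boundary. It divides the disc into alternately signed regions, with unions $R_\pm$. If it has no closed loop, it is a \emph{chord diagram}. The chord diagram with $n=0$ is the \emph{vacuum} $\Gamma_\emptyset$. A chord $(k,k+1)$ is \emph{outermost}; it cuts off an outermost region, which is positive when $k$ is even.

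A chord diagram has \emph{type} $(p,q)$ if it has $p+1$ negative and $q+1$ positive regions. Then $n=p+q$, and its Euler class is $q-p$. Its \emph{root} is the point $2q+1\equiv-2p-1$.

An \emph{operation} $P$ is a sutured disc with one or two holes, with a base point on each boundary circle. Filling the holes produces sutures $P(\Gamma)$ or $P(\Gamma,\Gamma')$. Since $\chi(R_\pm)$ is additive up to a constant, the type of the result, if it has no loop, depends only on $P$ and the types of the inputs.

To \emph{stack} $\Gamma$ and $\Gamma'$, with the same $n$, join point $k$ of $\Gamma$ to point $k-1$ of $\Gamma'$ for every $k$. (This is the effect of putting them at the ends of a cylinder and rounding the corners.) We obtain curves on a sphere, and call the pair \emph{stackable} if there is only one curve. Removing a small disc centred on a joining arc leaves the vacuum if the pair is stackable, and sutures with a loop otherwise. We count stacking as an operation too.

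For $j\in\Z/3$, let $\Delta_j$ be the diagram of three parallel chords with middle chord $(j,j+3)$, as in figure \ref{fig}. Three sets of sutures form a \emph{bypass triple} if they agree outside a smaller disc and are $\Delta_0,\Delta_1,\Delta_2$ inside it. Each $\Delta_j$ has type $(1,1)$, so the chord diagrams in a bypass triple all have the same type.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \j in {0,1,2}{
  \begin{scope}[shift={(3.6*\j,-2.3)}]
    \draw (0,0) circle (1);
    \foreach \k in {0,...,5}{\node at ({90-60*\k}:1.3) {\scriptsize $\k$};}
    \begin{scope}[rotate={-60*\j},thick]
      \draw (90:1) -- (-90:1);
      \draw (30:1) to[bend right=40] (-30:1);
      \draw (150:1) to[bend left=40] (210:1);
    \end{scope}
    \node at (0,-2) {$\Delta_{\j}$};
  \end{scope}}
\begin{scope}[shift={(12.5,0)}]
  \draw (-1,0) rectangle (1,-5);
  \draw[thick] (0,0) to[out=-90,in=180] (1,-0.8);
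  \draw[thick] (1,-1.2) to[out=180,in=0] (-1,-1.8);
  \draw[thick] (-1,-2.2) to[out=0,in=180] (1,-2.8);
  \draw[thick] (1,-3.2) to[out=180,in=180,looseness=3] (1,-3.8);
  \draw[thick] (1,-4.2) to[out=180,in=90] (0,-5);
  \node[above] at (0,0) {\scriptsize base $0$};
  \node[below] at (0,-5) {\scriptsize root $7$};
  \foreach \k/\h in {1/-0.8,2/-1.2,3/-2.8,4/-3.2,5/-3.8,6/-4.2}
    {\node[right] at (1,\h) {\scriptsize $\k$};}
  \node[left] at (-1,-1.8) {\scriptsize $-1$};
  \node[left] at (-1,-2.2) {\scriptsize $-2$};
\end{scope}
\end{tikzpicture}
\caption{The diagrams $\Delta_j$, and the basis diagram $\Gamma_{yxyy}$.}
\label{fig}
\end{figure}

\subsection{The axioms}

Of axioms 1--8 in \cite[section 3.2]{M11}, including their formulation by inclusions, we use only the following consequences. The group $V_n$ is there called $V(D^2,F_{n+1})$.
\begin{itemize}
\item[(A1)] For each $n\ge0$ there is an abelian group $V_n$. Each set of sutures $\Gamma$ with $2n+2$ endpoints has a nonempty set $c(\Gamma)\subset V_n$ of \emph{suture elements}, and these span $V_n$.
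\item[(A2)] $V_0=\Z$ and $c(\Gamma_\emptyset)\subseteq\{1,-1\}$. If $\Gamma$ contains a loop then $c(\Gamma)=\{0\}$.
\item[(A3)] Each operation $P$ has a \emph{gluing map}: a linear map taking each $c(\Gamma)$ onto $c(P(\Gamma))$, or a bilinear map taking each $c(\Gamma)\times c(\Gamma')$ into $c(P(\Gamma,\Gamma'))$.
\end{itemize}
Gluing maps are not assumed unique. We choose them arbitrarily, and write $\ip\cdot\cdot:V_n\times V_n\to\Z$ for the one given by stacking. Let $V_{p,q}\subset V_{p+q}$ be the span of the suture elements of chord diagrams of type $(p,q)$; it is $0$ if $p$ or $q$ is negative.

\subsection{Nondegeneracy, bypasses and sign ambiguity}
\label{sec:nondeg}

Axiom 9 of \cite{M11} requires that $\alpha=\pm\beta$ whenever $\alpha,\beta\in V_n$ and each set of sutures has a suture element $c$ with $\ip\alpha c=\pm\ip\beta c$. This should be read with $\alpha,\beta$ in the same $V_{p,q}$, for otherwise no theory satisfies it. Indeed, the two diagrams with two chords have orthogonal suture elements $c,c'$, each of self-pairing $\pm1$, and then $\alpha=c+c'$, $\beta=c-c'$ is a counterexample. We assume only the following \emph{bypass relation}, which is one of the alternative axioms in \cite[section 3.3]{M11}.
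\begin{itemize}
\item[(B)] There are $d_j\in c(\Delta_j)$, and a choice of signs, such that $d_0\pm d_1\pm d_2=0$.
\end{itemize}

\begin{lem}
\label{lem:bypass}
Assume (A1)--(A3). Axiom 9, even restricted to $\alpha,\beta\in V_{1,1}$, implies (B). In turn, (B) implies that every $c(\Gamma)$ has the form $\{c,-c\}$, and that in any bypass triple each suture element is a signed sum of suture elements of the other two members.
\end{lem}

\begin{proof}
The pair $(\Delta_i,\Delta_j)$ is stackable exactly when $j\ne i-1$. So for any $d_j\in c(\Delta_j)$, the matrix $(\ip{d_i}{d_j})$ is obtained from
\[
M=\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix}
\]
by replacing each $1$ with an element of $c(\Gamma_\emptyset)$. Choose $\alpha=d_0\pm d_1$ with $\ip{\alpha}{d_1}=0$. Then $\ip{\alpha}{d_j}=\pm\ip{d_2}{d_j}$ for every $j$. The other two diagrams with three chords consist of all the outermost chords of one parity. Each $\Delta_j$ has outermost chords of both parities, so is stackable with neither. Thus axiom 9 gives $\alpha=\pm d_2$.

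Now assume (B). If $c(\Gamma_\emptyset)$ had one element, the matrix would be $\pm M$; but $\det M=2$, while the $d_j$ are dependent. So $c(\Gamma_\emptyset)=\{1,-1\}$. Every set of sutures is obtained from the vacuum by an operation, and every bypass triple is obtained from $\Delta_0,\Delta_1,\Delta_2$ by an operation. Both remaining claims follow from (A3).
\end{proof}

From now on we assume (A1)--(A3) and (B).

\subsection{Rigidity}

Fix a type $(p,q)$ with $p+q\ge1$. Let $X_k\subset V_{p,q}$ be the span of the suture elements of those diagrams of this type which have the chord $(k,k+1)$. It is the image of $V_{p,q-1}$ (for $k$ even) or $V_{p-1,q}$ (for $k$ odd) under a gluing map which inserts that chord.

\begin{lem}
\label{lem:adjacent}
For every $k$, we have $X_{k-1}+X_k=V_{p,q}$.
\end{lem}

\begin{proof}
Given a diagram of type $(p,q)$, take a small disc near the boundary which meets the strands ending at $k-1,k,k+1$ in three parallel arcs. In the other two members of the resulting bypass triple, $k$ is joined to $k-1$ and to $k+1$ respectively. Apply lemma \ref{lem:bypass}.
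\end{proof}

\begin{thm}[Rigidity]
\label{thm:rigid}
Let $f,g:V_{p,q}\to G$ be homomorphisms to an abelian group. Suppose $f(c)=\pm g(c)$ for each suture element $c$ of a diagram of type $(p,q)$, with a sign which may depend on $c$. Then $f=g$ or $f=-g$. The same holds for bilinear maps $V_{p,q}\times V_{p',q'}\to G$ which agree up to sign on pairs of suture elements.
\end{thm}

\begin{proof}
We use induction on $p+q$, the case $V_{0,0}=\Z$ being clear. Composing $f$ and $g$ with the insertion of a chord, the inductive hypothesis gives signs $\sigma_k$ such that $f=\sigma_k g$ on $X_k$. If $\sigma_{k-1}=\sigma_k$ for some $k$, then lemma \ref{lem:adjacent} finishes the proof. Otherwise $\sigma_k$ depends only on the parity of $k$.

Suppose $q\ge p$. A diagram of type $(p,q)$ has $p+q+1<2(q+1)$ chords, and each borders exactly one of the $q+1$ positive regions. So some positive region has only one chord on its boundary, and is outermost. Hence the $X_k$ with $k$ even span $V_{p,q}$, and $f=\sigma_0g$. If $p\ge q$, use negative regions and odd $k$ instead.

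In the bilinear case we now have $f(c,\cdot)=\pm g(c,\cdot)$ for each suture element $c$. Apply the linear case again, with target $\mathrm{Hom}(V_{p',q'},G)$.
\end{proof}

In particular, suppose two composites of operations have the same effect on all diagrams of a given type, where all results containing a loop count as equal. Then the corresponding composites of gluing maps agree on $V_{p,q}$ up to one overall sign.

\subsection{Operations on chord diagrams}
\label{sec:ops}

We recall the operations of \cite{M11} on diagrams of type $(p,q)$, writing $x,y$ for the labels $-,+$ used there. Each gluing map is given the name of its operation. For $0\le i\le q+1$:
\begin{itemize}
\item $a_{y,i}$ joins the points $2i-1$ and $2i$, and renumbers so that $2i-2$ keeps its number. On $V_0$, annihilation is zero by convention.
\item $a^*_{y,i}$ inserts an outermost chord between $2i-1$ and $2i$, and renumbers so that $2i-1$ keeps its number. The new chord is $(2i,2i+1)$.
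\end{itemize}
For $0\le i\le q$, the annuli defining $a^*_{y,i}$ and $a^*_{y,i+1}$ are two members of a bypass triple, and so are those defining $a_{y,i}$ and $a_{y,i+1}$. The third members are as follows.
\begin{itemize}
\item $T^*_{y,i}$ joins $2i$ to $2i+1$, and in their place puts nested chords $(2i,2i+3)$ and $(2i+1,2i+2)$.
\item $T_{y,i}$ joins $2i$ to $2i+1$ and $2i-1$ to $2i+2$, and in their place puts a chord $(2i-1,2i)$.
\end{itemize}
The operations with subscript $x$ are the mirror images of these under $k\mapsto-k$, which exchanges $p$ and $q$. We set $U_{s,i}=T^*_{s,i}a_{s,i+1}$. The \emph{rotation} $R$ renumbers each point $k$ as $k-2$. The \emph{product} $\Gamma\Gamma'$ glues a boundary neighbourhood of the root of $\Gamma$ to one of the base point of $\Gamma'$; types add, the base point is that of $\Gamma$, and the root is that of $\Gamma'$.

Straightening a zigzag shows that, on diagrams,
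\begin{equation}
\label{eq:zigzag}
a_{s,i}\,a^*_{s,i}=a_{s,i+1}\,a^*_{s,i}=1.
\end{equation}

\subsection{Basis diagrams}

Draw the disc as a tall rectangle, with base point at the top and root at the bottom. The other points fall into pairs, which we call \emph{gates}: $(2i-1,2i)$ for $1\le i\le q$ on the right side, and $(-2i+1,-2i)$ for $1\le i\le p$ on the left. The internal annihilations are exactly the operations which close one gate.

Given a word $w$ of type $(p,q)$, assign the $i$'th right gate to its $i$'th $y$, and the $i$'th left gate to its $i$'th $x$. Arrange the gates from top to bottom in the order of the letters. Draw a descending path from base point to root which leaves the disc at the upper point of each gate and returns at the lower point. The part of this path in the disc is the \emph{basis diagram} $\Gamma_w$; see figure \ref{fig}.

\begin{lem}
\label{lem:words}
The diagram $\Gamma_w$ has the same type as $w$, and $\Gamma_u\Gamma_v=\Gamma_{uv}$. If $w$ is nonempty and $a$ is an annihilation, or if $w$ is arbitrary and $a$ is a creation, then $a\Gamma_w=\Gamma_{aw}$ when $aw\ne0$, and $a\Gamma_w$ contains a loop when $aw=0$.
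\end{lem}

\begin{proof}
For products, place one rectangle above the other. Closing a gate lets the path run past it, deleting its letter. Inserting a chord within a gate splits it into two consecutive gates, doubling the letter. An initial or final creation adds a new first or last gate. In particular, $\Gamma_w$ is built from the vacuum by initial creations, each adding one region, and this gives its type.

If $w$ begins with $y$, then $a_{y,0}$ removes that letter by (\ref{eq:zigzag}). If $w$ begins with $x$, then $(-1,0)$ is a chord, which $a_{y,0}$ closes into a loop. The operation $a_{x,0}$ is the mirror image, and the final annihilations are treated in the same way at the root.
\end{proof}

\begin{prop}
\label{prop:basis}
Choose any $c_w\in c(\Gamma_w)$ for each word $w$. The $c_w$ with $w$ of type $(p,q)$ form a basis of $V_{p,q}$, and $V_n=\bigoplus_{p+q=n}V_{p,q}$.
\end{prop}

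\begin{proof}
For $p+q\ge1$, lemma \ref{lem:adjacent} with $k=0$ says that $V_{p,q}=a^*_{x,0}V_{p-1,q}+a^*_{y,0}V_{p,q-1}$. So the $c_w$ span, by induction. If $w=s_1\cdots s_n$, then the map $a_{s_n,0}\cdots a_{s_1,0}:V_n\to\Z$ sends $c_w$ to $\pm1$ and kills the element $c_v$ of every other word of length $n$. So the $c_w$ are independent.
\end{proof}

\section{Sutured TQFT of discs = Fock space}
\label{sec:iso}

\subsection{The main isomorphism}

Put $V(D^2)=\bigoplus_nV_n$, with distinct $V_n$ declared orthogonal. Changing the sign of a gluing map on one summand $V_{p,q}$, or on one pair of summands in the bilinear case, preserves (A3). As in \cite{M11}, we allow such changes, and call them \emph{normalisation}. The following is \cite[theorem 5.1]{M11}.

\begin{thm}
\label{thm:main}
Take a sutured TQFT satisfying axioms 1--9, or more generally (A1)--(A3) and (B), with any choice of gluing maps. There are elements $c_w\in c(\Gamma_w)$, and a normalisation of the gluing maps, such that $w\mapsto c_w$ is an isomorphism of bigraded rings
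\[
\F\cong V(D^2).
\]
In particular $V_n\cong\Z^{2^n}$ and $V_{p,q}\cong\Z^{\binom{p+q}{p}}$. Under this isomorphism:
\begin{enumerate}
\item[(i)] the creation and annihilation operators on the two sides agree;
\item[(ii)] the form defined by $\le$ is the stacking form;
\item[(iii)] the operators $T_{s,i}$, $T^*_{s,i}$ and $U_{s,i}$ on the two sides agree;
\item[(iv)] the duality $H$ is the rotation $R$;
\item[(v)] each of $\C^1,\C^2,\C^3$ is the set of all suture elements, including $0$.
\end{enumerate}
\end{thm}

The proof occupies the next four subsections.

\subsection{Creation, annihilation and multiplication}

Let $\eps$ be the operation which closes all the gates of a diagram of type $(p,q)$. Its gluing map $\eps:V_{p,q}\to\Z$ takes suture elements into $\{0,1,-1\}$; on $V_0$ we take it to be the identity. Closing the gates of $\Gamma_w$ restores the whole path, so $\eps\Gamma_w$ is the vacuum. We define $c_w\in c(\Gamma_w)$ by
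\[
\eps(c_w)=1.
\]
By proposition \ref{prop:basis}, $w\mapsto c_w$ is an isomorphism of bigraded groups.

On diagrams, $\eps a=\eps$ for every internal annihilation $a$, since the gates can be closed in any order. By (\ref{eq:zigzag}) each creation is undone by an internal annihilation, so $\eps a=\eps$ for creations too. Also, $\eps(\Gamma\Gamma')$ is the vacuum exactly when both $\eps\Gamma$ and $\eps\Gamma'$ are. By rigidity, we can normalise these operators and the product so that
\[
\eps\circ a=\eps,\qquad \eps(\alpha\beta)=\eps(\alpha)\,\eps(\beta)
\]
hold as identities of linear and bilinear maps. Lemma \ref{lem:words} gives $ac_w=\pm c_{aw}$ and $c_uc_v=\pm c_{uv}$, and applying $\eps$ shows that all these signs are positive.

By (\ref{eq:zigzag}) and rigidity, we can normalise each initial or final annihilation to be a left inverse of the initial or final creation of the same letter. It then acts correctly on the words which begin, respectively end, with that letter. It kills the other $c_w$ by lemma \ref{lem:words}. This proves the ring isomorphism and (i).

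\subsection{Stacking and rotation}

Let $m=y^qx^p$. The chords of $\Gamma_m$ are $(2i-2,2i-1)$ for $1\le i\le q$, then $(-2i,-2i-1)$ for $1\le i\le p$, and $(2q,-1)$. On adding $1$ to every label, these become the gates and an arc from root to base point. So a diagram $\Gamma$ of type $(p,q)$ makes a stackable pair $(\Gamma,\Gamma_m)$ exactly when $\eps\Gamma$ is the vacuum. By rigidity, we can normalise the form on $V_{p,q}\times V_{p,q}$ so that
\begin{equation}
\label{eq:max}
\ip{\alpha}{c_m}=\eps(\alpha).
\end{equation}

In a stacking, a chord $(k,k+1)$ of the first diagram simply joins the points $k-1,k$ of the second. The chords made by $a^*_{x,0}$ and $a^*_{y,0}$ are $(-1,0)$ and $(0,1)$, so they act on the second diagram as $b_x=a_{x,1}$ and $b_y=a_{y,0}$ respectively. After renumbering, the remaining points are still joined by the rule $k\mapsto k-1$. Rigidity therefore gives
\begin{equation}
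\label{eq:rec}
\ip{c_{su}}{c_v}=\pm\ip{c_u}{b_sc_v},
\end{equation}
with a sign depending only on $s$ and the types of $u$ and $v$. When $su$ and $v$ have the same type $(p,q)$, we find this sign by taking $v=m$. The word $b_sm$ is $y^qx^{p-1}$ or $y^{q-1}x^p$, so both pairings equal $1$ by (\ref{eq:max}), and the sign is positive.

Now start from $\ip{c_\emptyset}{c_\emptyset}=1$ and use induction on length. By (\ref{eq:rec}), (i) and (\ref{eq:wordrec}),
\[
\ip{c_{su}}{c_v}=\pm\ip{u}{b_sv}=\pm\ip{su}{v}.
\]
The right side vanishes unless the types agree, and then the sign is positive. This proves (ii).

Stacking $(\Gamma',R\Gamma)$ joins point $k-1$ of $\Gamma'$ to point $k-2$ of $R\Gamma$, which is point $k$ of $\Gamma$. So it gives the same curves as stacking $(\Gamma,\Gamma')$. By rigidity, we can normalise $R$ so that $\ip\alpha\beta=\ip{\beta}{R\alpha}$ on each $V_{p,q}$. This is the equation defining $H$, so (iv) follows.

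\subsection{Temperley--Lieb operators}

Let $(a,a',T)$ be either $(a_{s,i},a_{s,i+1},T_{s,i})$ or $(a^*_{s,i},a^*_{s,i+1},T^*_{s,i})$. The three annuli agree outside a small disc. Removing that disc gives an operation with two holes, with a bilinear gluing map $\Phi$. The three maps $\Phi(\cdot,d_j)$ have a vanishing signed sum by (B). By rigidity, they equal $\pm a,\pm a',\pm T$ on $V_{p,q}$, in some order. Hence we can normalise $T$ so that
\[
T=a+a'\quad\text{or}\quad T=a-a'\qquad\text{on }V_{p,q}.
\]
If $a,a'$ are annihilations and $n_s=0$, then both vanish and there is nothing to prove. Otherwise some word $w$ is killed by neither: when one of them is an initial or final annihilation, the other is internal, and we take $w$ to begin or end with $s$. Then $\eps((a+a')c_w)=2$, so $(a+a')c_w$ is not a suture element. Thus $T=a-a'$. The statement for $U_{s,i}$ follows by composition, proving (iii).

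\subsection{Suture elements}
\label{sec:elements}

The operators defining each $\C^j$ have now been identified with gluing maps, so $\C^j$ consists of suture elements. It contains $0$, by annihilating $1$. It also contains
\[
T^*_{y,0}(x)=H(yx)=yx-xy,
\]
which is sent to $-1$ by two initial annihilations, and also by two final ones. So $\C^j=-\C^j$. It remains to build each chord diagram $\Gamma$ from the vacuum using the permitted operations. We use induction on the number of chords. Let $\Gamma$ have type $(p,q)\ne(0,0)$, and choose an outermost chord $(k,k+1)$.

A power of $R$ moves this chord so that it has an end at the base point, or if we prefer, at the root. The rotated diagram is then an initial, respectively final, creation applied to a smaller one. Since $R$ has finite order on diagrams, this deals with $\C^2$ and $\C^3$.

For $\C^1$, mirror symmetry lets us assume $0\le k\le 2q$. If $k=2i$, then $\Gamma$ is $a^*_{y,i}$ applied to a smaller diagram. If $k=2i+1$, slide the chord back past two endpoints, to obtain a diagram $\Gamma'$ of the same type in which it is $(2i-1,2i)$. Then
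\[
\Gamma=a_{y,i+2}\,T^*_{y,i}\,\Gamma'.
\]
Indeed, $T^*_{y,i}$ moves the end at $2i+1$ to $2i-1$ and creates the chord $(2i+1,2i+2)$, after which $a_{y,i+2}$ moves the end originally at $2i+2$ to $2i$. After $i+1$ such slides the chord is $(-1,0)$, and the diagram is $a^*_{x,0}$ applied to a smaller one. This proves (v), and completes the proof of theorem \ref{thm:main}. \qed

\subsection{Nondegeneracy again}

Rigidity also shows that (B) is equivalent to the corrected form of axiom 9, as in \cite[section 3.13]{M11}.

\begin{cor}
Given (A1)--(A3), the relation (B) holds if and only if axiom 9 holds whenever $\alpha,\beta$ lie in a common $V_{p,q}$.
\end{cor}

\begin{proof}
One direction is lemma \ref{lem:bypass}. For the other, apply theorem \ref{thm:rigid} to the functionals $\ip\alpha\cdot$ and $\ip\beta\cdot$ on $V_{p,q}$. The form is nondegenerate by theorem \ref{thm:main}(ii), so $\alpha=\pm\beta$.
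\end{proof}

\end{document}
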